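\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Regular $F$-manifolds: a short proof of the initial condition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} David and Hertling found a normal form for germs of
regular $F$-manifolds. They showed that such a germ is determined, up to a
unique isomorphism, by the conjugacy class of the multiplication by the
Euler field $E$ at the base point. We give a short, self-contained proof of
this theorem. The operators $Y\mapsto [E^{i},Y]+iE^{i-1}\circ Y$ are
derivations of the multiplication and define a flat connection. Parallel
transport of $E$ to the base point identifies the germ with its own tangent
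algebra, and the normal form is the Chinese remainder theorem for this
algebra.\\

{\bf 2020 MS Classification}: 53D45, 53B05, 32B10.

\section{Introduction}

Hertling and Manin \cite{HM} observed that the multiplication on the tangent
bundle of a Frobenius manifold \cite{Du} satisfies an identity in which the
metric does not appear. This identity is the main axiom of $F$-manifolds. As
in \cite{DH}, we include a unit field and an Euler field in the definition.

\begin{defn}\label{def-F}
An $F$-manifold $(M,\circ,e,E)$ consists of a complex manifold $M$, a
commutative and associative ${\mathcal O}_{M}$-bilinear multiplication
$\circ$ of vector fields, with unit $e$, and a vector field $E$ (the Euler
field), subject to
\begin{align}
L_{X\circ Y}(\circ)&=X\circ L_{Y}(\circ)+Y\circ L_{X}(\circ),\label{integr}\\
L_{E}(\circ)(X,Y)&=X\circ Y,\label{euler}
\end{align}
for all local vector fields $X$, $Y$.
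\end{defn}

Near a point where the multiplication is semisimple, an $F$-manifold is a
product of one-dimensional ones, and this gives Dubrovin's canonical
coordinates. David and Hertling \cite{DH} extended these coordinates to the
following class, where nilpotent elements are allowed.

\begin{defn}\label{def-reg}
An endomorphism of a vector space is regular if its minimal and
characteristic polynomials are equal, i.e.\ if it has a single Jordan block
for each eigenvalue. An $F$-manifold is regular if
${\mathcal U}_{p}:=E_{p}\circ\in\mathrm{End}(T_{p}M)$ is regular for all
$p\in M$.
\end{defn}

The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[\cite{DH}, Theorem 3]\label{main}
i) Let $((M,p),\circ,e,E)$ be a germ of regular $F$-manifolds. Suppose that
the Jordan blocks of ${\mathcal U}_{p}$ have sizes $m_{1},\dots,m_{r}$ and
eigenvalues $a_{1},\dots,a_{r}$. Then the germ is isomorphic to the product
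$$
{\mathcal P}=\prod_{\alpha=1}^{r}
((\mathbb{C}^{m_{\alpha}},0),\circ_{\alpha},e_{\alpha},E_{\alpha})
$$
of the germs of regular $F$-manifolds defined, in coordinates
$(t^{0},\dots,t^{m_{\alpha}-1})$, by
\begin{gather}
\partial_{i}\circ_{\alpha}\partial_{j}=\partial_{i+j},\qquad
e_{\alpha}=\partial_{0},\label{model-1}\\
E_{\alpha}=a_{\alpha}\partial_{0}+\partial_{1}
+\sum_{i=0}^{m_{\alpha}-1}t^{i}\partial_{i}.\label{model-2}
\end{gather}
Here $\partial_{i}=\partial/\partial t^{i}$ for $i<m_{\alpha}$ and
$\partial_{i}=0$ for $i\geq m_{\alpha}$. The germ determines ${\mathcal P}$
up to the order of the factors. For each order there is exactly one
isomorphism onto ${\mathcal P}$.

ii) Every conjugacy class of regular endomorphisms is the class of
${\mathcal U}_{p}$ for some germ of regular $F$-manifolds. Between two germs
with the same class there is exactly one isomorphism.
\end{thm}

The proof in \cite{DH} has three stages. Hertling's decomposition theorem
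(\cite{He}, Theorem 2.11) reduces the problem to the case when
${\mathcal U}_{p}$ has one eigenvalue. Next, the coefficients of the
characteristic polynomial of ${\mathcal U}$ are differentiated along $e$,
$E$, $E^{2}$, $E^{3}$, and the Cauchy-Kovalevskaia theorem shows that the
eigenvalue does not split near $p$. Finally, two germs are compared by the
equivalence method for $\{e\}$-structures. Antonov and Konyaev \cite{AK}
later obtained the corresponding normal form of the pair $({\mathcal U},e)$
from Nijenhuis geometry. They combine a splitting theorem, a normal form for
Nijenhuis Jordan blocks and an inductive straightening of $e$, and they work
at points near which the Jordan type is assumed to be constant.

Our proof needs none of these steps and treats all Jordan types at once. We
write down a connection $\nabla$ on $TM$ with $\nabla(\circ)=0$ and
$\nabla E=\mathrm{Id}$. Its curvature acts by derivations of $\circ$ and
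annihilates $E$. Since $E$ generates the tangent algebras, $\nabla$ is flat.
The canonical coordinates are then, up to additive constants, the components
of $E$ in a parallel frame. Apart from linear algebra and the inverse
function theorem, the only fact we quote is that a flat connection has local
parallel frames.

Several ingredients have earlier sources. Lemma \ref{derivations} below is a
reformulation of the computation by which Hertling and Manin proved that
$[E^{i},E^{j}]=(j-i)E^{i+j-1}$ (\cite{HM}, Theorem 6). The frame of powers
of $E$ is the canonical frame of \cite{DH}. The connection $\nabla$ is a
special case of the natural connection from the theory of systems of
hydrodynamic type. That connection was constructed by Lorenzoni, Perletti and
van Gemst \cite{LPG} in the coordinates of Theorem \ref{main}, and by Arsie
and Lorenzoni \cite{AL} without them (see Remark \ref{natural}). Finally,
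flat torsion-free connections with a field satisfying $\nabla E=\mathrm{Id}$
are classical, under the name of radiant affine structures \cite{FGH}, and
our isomorphism is the developing map of such a structure. What is new here,
as far as we know, is the direct construction of $\nabla$ together with the
proof of its flatness, and the deduction of Theorem \ref{main} from it.\\

{\bf Structure of the paper.} Section \ref{prel} fixes notation and
describes the $F$-manifold attached to an algebra. The flat connection is
constructed in Section \ref{conn-sect}, and Theorem \ref{main} is proved in
Section \ref{proof-sect}. Section \ref{cons-sect} records two by-products:
the constancy of the Jordan type and the real smooth version of the theorem.

\section{Preliminary material}\label{prel}

All objects are holomorphic, except in Remark \ref{real}. We put $n=\dim M$
and write ${\mathcal T}_{M}$ for the sheaf of vector fields. The powers
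$E^{i}$ are taken with respect to $\circ$, with $E^{0}=e$, and $iE^{i-1}$
means $0$ when $i=0$. Isomorphisms of $F$-manifolds preserve $\circ$, $e$
and $E$. Recall that $L_{X}(\circ)$ is the tensor
$$
L_{X}(\circ)(Y,Z)=[X,Y\circ Z]-[X,Y]\circ Z-Y\circ[X,Z].
$$

For a polynomial $f$, the endomorphism $f({\mathcal U}_{p})$ is the
multiplication by $f(E_{p})$, so it vanishes if and only if $f(E_{p})=0$.
Hence ${\mathcal U}_{p}$ is regular if and only if
$E^{0}_{p},\dots,E^{n-1}_{p}$ is a basis of $T_{p}M$. This is an open
condition on $p$.

\subsection{Derivations}

By a derivation we mean a $\mathbb{C}$-linear map
$D:{\mathcal T}_{M}\rightarrow{\mathcal T}_{M}$ with
$D(Y\circ Z)=D(Y)\circ Z+Y\circ D(Z)$. Commutators and
${\mathcal O}_{M}$-linear combinations of derivations are derivations. Any
derivation satisfies
\begin{equation}\label{chain}
D(E^{k})=kE^{k-1}\circ D(E),\quad k\geq 0.
\end{equation}
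For a connection $\nabla$ on $TM$, the condition $\nabla(\circ)=0$ says that
all the operators $\nabla_{X}$ are derivations.

\subsection{The $F$-manifold of an algebra}

Let $A$ be a finite dimensional commutative associative $\mathbb{C}$-algebra
with unit. We regard $A$ as a manifold and identify each tangent space
$T_{u}A$ with the algebra $A$. This defines a multiplication $\circ$ on $TA$,
with unit field $e=1$. Let $E$ be the radial field, $E_{u}:=u$.

\begin{lem}\label{algebra}
$(A,\circ,e,E)$ is an $F$-manifold.
\end{lem}

\begin{proof}
View a vector field $X$ as an $A$-valued function. Since $L_{X}(\circ)$ is a
tensor, it suffices to evaluate it on constant fields $Z,W\in A$. We have
$[X,Z]=-\partial_{Z}X$, where $\partial_{Z}$ is the directional derivative,
so
$$
L_{X}(\circ)(Z,W)=W\,\partial_{Z}X+Z\,\partial_{W}X-\partial_{ZW}X.
$$
Each term on the right obeys the Leibniz rule in $X$, which gives
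(\ref{integr}). For $X=E$ the right hand side is $ZW$, which gives
(\ref{euler}).
\end{proof}

We denote by $(A,u)$ the germ of this $F$-manifold at $u\in A$. It is regular
if and only if $u$ generates the algebra $A$. By construction,
$(A_{1}\times A_{2},(u_{1},u_{2}))$ is the product of the germs
$(A_{1},u_{1})$ and $(A_{2},u_{2})$.

\section{The flat connection of a regular $F$-manifold}\label{conn-sect}

This section contains the main step of the proof.

\begin{prop}\label{connection}
On a regular $F$-manifold $(M,\circ,e,E)$ there is a unique connection
$\nabla$ on $TM$ such that
\begin{equation}\label{axioms}
\nabla(\circ)=0,\qquad \nabla_{X}E=X\quad\text{for all }X\in{\mathcal T}_{M}.
\end{equation}
It is torsion-free and flat.
\end{prop}

We build $\nabla$ from the following operators, which exist on any
$F$-manifold.

\begin{lem}\label{derivations}
For every $i\geq 0$, the operator
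$$
D_{i}(Y):=[E^{i},Y]+iE^{i-1}\circ Y
$$
is a derivation, and $D_{i}(E)=E^{i}$.
\end{lem}

\begin{proof}
Relation (\ref{integr}) with $X=Y=e$ gives $L_{e}(\circ)=0$. By induction,
(\ref{integr}) and (\ref{euler}) give
$L_{E^{i}}(\circ)(Y,Z)=iE^{i-1}\circ Y\circ Z$. Therefore
$$
D_{i}(Y\circ Z)-D_{i}(Y)\circ Z-Y\circ D_{i}(Z)
=L_{E^{i}}(\circ)(Y,Z)-iE^{i-1}\circ Y\circ Z=0.
$$
Clearly $D_{1}(E)=E$. By (\ref{chain}), $D_{1}(E^{i})=iE^{i}$, that is,
$[E,E^{i}]=(i-1)E^{i}$. Hence $D_{i}(E)=(1-i)E^{i}+iE^{i}=E^{i}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connection}]
By regularity, $E^{0},\dots,E^{n-1}$ is a frame of $TM$. Put
$$
\nabla_{X}:=\sum_{i=0}^{n-1}f_{i}D_{i}\qquad\text{for}\quad
X=\sum_{i=0}^{n-1}f_{i}E^{i},\quad f_{i}\in{\mathcal O}_{M}.
$$
This is a connection, because $D_{i}(fY)=E^{i}(f)\,Y+fD_{i}(Y)$ for
$f\in{\mathcal O}_{M}$. It satisfies (\ref{axioms}) by Lemma
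\ref{derivations}. By (\ref{chain}), any connection satisfying
(\ref{axioms}) has
\begin{equation}\label{frame}
\nabla_{Y}E^{k}=kE^{k-1}\circ Y,\quad k\geq 0,
\end{equation}
which proves the uniqueness. For $0\leq i\leq n-1$, relation (\ref{frame})
gives
$$
\nabla_{E^{i}}Y-\nabla_{Y}E^{i}=D_{i}(Y)-iE^{i-1}\circ Y=[E^{i},Y].
$$
The torsion is a tensor, so it vanishes. Finally, the curvature operator
$R(X,Y)=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$ is a derivation, and
$$
R(X,Y)E=\nabla_{X}Y-\nabla_{Y}X-[X,Y]=0.
$$
By (\ref{chain}) it annihilates all the powers $E^{k}$. It is
${\mathcal O}_{M}$-linear, so it is zero.
\end{proof}

\begin{rem}\label{natural}{\rm
Let $X$ be a vector field on an $F$-manifold such that
$X^{0},\dots,X^{n-1}$ is a frame. Arsie and Lorenzoni (\cite{AL}, Section 3)
show that there is a unique torsion-free connection with $\nabla e=0$ and
$d^{\nabla}(X\circ)=0$, the natural connection of $X$. The connection of
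Proposition \ref{connection} satisfies $\nabla e=0$, and
$(\nabla_{Y}{\mathcal U})(Z)=Y\circ Z$ is symmetric in $Y$ and $Z$. It is
therefore the natural connection of $E$. We make no use of this
identification.}
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proof-sect}

We first prove a coordinate-free form of the theorem.

\begin{prop}\label{tangent}
Let $((M,p),\circ,e,E)$ be a germ of regular $F$-manifolds and $A:=T_{p}M$
its tangent algebra. The germ is isomorphic to $(A,E_{p})$, and its only
automorphism is the identity.
\end{prop}

\begin{proof}
The connection $\nabla$ of Proposition \ref{connection} is flat. Hence, on a
small ball around $p$, every vector of $A$ extends to a unique parallel
field, and these fields trivialize $TM$. Let
$\tau_{x}:T_{x}M\rightarrow A$ be the linear isomorphism which sends the
value of a parallel field at $x$ to its value at $p$. In this trivialization
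$\nabla$ is the ordinary derivative of $A$-valued functions:
$\tau(\nabla_{X}Y)=X(\tau(Y))$. Since $\nabla(\circ)=0$, a product of
parallel fields is parallel, so each $\tau_{x}$ is an isomorphism of
algebras. Define
$$
\psi:(M,p)\rightarrow(A,E_{p}),\qquad \psi(x):=\tau_{x}(E_{x}).
$$
Then
$$
d\psi(X)=X(\tau(E))=\tau(\nabla_{X}E)=\tau(X),
$$
i.e.\ $d_{x}\psi=\tau_{x}$. Thus $\psi$ is biholomorphic near $p$ and
preserves the multiplications and the unit fields. It maps $E$ to the radial
field, because $d_{x}\psi(E_{x})=\psi(x)$. So $\psi$ is an isomorphism of
germs of $F$-manifolds.

Let $\phi$ be an automorphism of the germ. It preserves all the powers
$E^{k}$, so $d_{p}\phi=\mathrm{Id}$. It also preserves $\nabla$, by the
uniqueness in Proposition \ref{connection}. Hence $\phi_{*}$ fixes every
parallel field, that is, $\tau_{\phi(x)}(d_{x}\phi(v))=\tau_{x}(v)$ for all
$v\in T_{x}M$. Taking $v=E_{x}$ we get $\psi(\phi(x))=\psi(x)$, so
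$\phi=\mathrm{Id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P(z)=\prod_{\alpha=1}^{r}(z-a_{\alpha})^{m_{\alpha}}$ be the
characteristic polynomial of ${\mathcal U}_{p}$. By regularity the
$a_{\alpha}$ are distinct, and $z\mapsto E_{p}$ induces an isomorphism of
algebras $\mathbb{C}[z]/(P)\cong T_{p}M$. By the Chinese remainder theorem,
$$
\mathbb{C}[z]/(P)\cong\prod_{\alpha=1}^{r}A_{\alpha},\qquad
A_{\alpha}:=\mathbb{C}[y]/(y^{m_{\alpha}}),\qquad
z\mapsto(a_{\alpha}+y)_{\alpha}.
$$
By Proposition \ref{tangent}, our germ is therefore isomorphic to the product
of the germs $(A_{\alpha},a_{\alpha}+y)$. These are regular $F$-manifolds, by
Lemma \ref{algebra} and because $a_{\alpha}+y$ generates $A_{\alpha}$.
Introduce coordinates on $A_{\alpha}$, centered at $a_{\alpha}+y$, by writing
its points as
$$
u=a_{\alpha}+y+\sum_{i=0}^{m_{\alpha}-1}t^{i}y^{i}.
$$
Then $\partial_{i}$ is the constant field $y^{i}$, which gives
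(\ref{model-1}). The radial field $E_{u}=u$ is (\ref{model-2}). Thus the
product is ${\mathcal P}$. Up to the order of its factors, ${\mathcal P}$
depends only on the pairs $(a_{\alpha},m_{\alpha})$, i.e.\ on the conjugacy
class of ${\mathcal U}_{p}$. Two isomorphisms onto ${\mathcal P}$ differ by an
automorphism of the germ, so they coincide by Proposition \ref{tangent}. This
proves i).

A conjugacy class of regular endomorphisms is determined by its
characteristic polynomial $P$. It is realized by the regular germ
$(\mathbb{C}[z]/(P),z)$, since the multiplication by $z$ has minimal and
characteristic polynomial $P$. By i), two germs with the same class are
isomorphic to the same ${\mathcal P}$. The isomorphism between them is unique,
again by Proposition \ref{tangent}. This proves ii).
\end{proof}

\section{Jordan type and real $F$-manifolds}\label{cons-sect}

The fact that eigenvalues do not split, which is the second stage of the
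proof in \cite{DH}, now follows at once.

\begin{cor}\label{jordan}
On a connected regular $F$-manifold all the tangent algebras are isomorphic.
In particular, the sizes of the Jordan blocks of ${\mathcal U}_{p}$ do not
depend on $p$.
\end{cor}

\begin{proof}
Parallel transport for $\nabla$ is an isomorphism of algebras. The sizes
$m_{\alpha}$ are the dimensions of the local factors $A_{\alpha}$ of the
algebra $T_{p}M$.
\end{proof}

\begin{rem}\label{real}{\rm
Analyticity played no role above. Propositions \ref{connection} and
\ref{tangent} hold, with the same proofs, for real $C^{\infty}$
$F$-manifolds on which the minimal and characteristic polynomials of
${\mathcal U}$ are equal at every point. The tangent algebra is then
$\mathbb{R}[z]/(P)$. A real root of $P$ contributes a factor
(\ref{model-1}), (\ref{model-2}) with real coordinates. A pair of non-real
roots $a,\bar{a}$ of multiplicity $m$ contributes the complex germ
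$(\mathbb{C}[y]/(y^{m}),a+y)$, regarded as a real one. For regular
$F$-manifolds, the local constancy of the Jordan type assumed in the normal
form theorems of \cite{AK} is therefore automatic.}
\end{rem}

\end{document}
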